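\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ddJ}{\partial\partial_J}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Perron's method for the quaternionic Monge--Amp\`ere equation]{Perron's method for the quaternionic Monge--Amp\`ere equation on locally flat HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gentili, Trusiani and Vezzoni showed that the quaternionic Monge--Amp\`ere equation has a unique continuous solution on every compact locally flat HKT manifold with holomorphically trivial canonical bundle. We give a short proof of their theorem, based on an envelope of smooth subsolutions and on a single maximum principle estimate.
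\end{abstract}

\maketitle

\section{Introduction}

HKT geometry, which originates in the work of Howe and Papadopoulos \cite{HP}, is a quaternionic counterpart of K\"ahler geometry. Let $M$ be a connected manifold of real dimension $4n$ with complex structures $I,J,K$ such that $IJ=-JI=K$. Types of forms and Dolbeault operators will refer to $I$, and $\partial_J:=J^{-1}\bar\partial J$. A $(2,0)$-form $\Omega$ is an \emph{HKT form} if it is q-real ($J\Omega=\bar\Omega$), q-positive ($\Omega(Z,J\bar Z)>0$ for all $(1,0)$-vectors $Z\neq0$) and $\partial$-closed.

Suppose that $M$ is compact and that the canonical bundle $K_I(M)$ is holomorphically trivial. Then $(M,I)$ carries a q-positive holomorphic volume form $\Theta$ \cite{Ver}, which we scale so that
\[
dV:=\Omega^n\wedge\bar\Theta
\]
is a probability measure. Forms and currents of type $(2n,0)$ are integrated after wedging with $\bar\Theta$. Alesker and Verbitsky \cite{AV10} conjectured that, whenever
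\begin{equation}\label{eq:F}
F\in C^\infty(M)\,,\qquad \int_M {\rm e}^F\,dV=1\,,
\end{equation}
the \emph{quaternionic Monge--Amp\`ere equation}
\begin{equation}\label{eq:QMA}
(\Omega+\ddJ\phi)^n={\rm e}^F\,\Omega^n\,,\qquad \int_M\phi\,dV=0
\end{equation}
has a unique smooth solution. This is known when $(I,J,K)$ admits a compatible metric which is flat hyperk\"ahler \cite{A13}, hyperk\"ahler \cite{DS} or locally conformally hyperk\"ahler \cite{GV}. In general a second order estimate is missing.

The manifold is \emph{locally flat} if it is covered by \emph{quaternionic charts}, that is, charts which identify $(I,J,K)$ with the standard structure of $\H^n$. In this case \eqref{eq:QMA} makes sense, as an equality of measures, for continuous $\Omega$-quaternionic plurisubharmonic functions (see Section \ref{sec:op}), and this is what we mean by a \emph{continuous solution}. We give a new proof of the following result.

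\begin{thm}[Gentili--Trusiani--Vezzoni {\cite[Thm.~1.1]{GTV}}]\label{thm:main}
Let $(M,I,J,K,\Omega)$ be a compact locally flat HKT manifold with $K_I(M)$ holomorphically trivial. For every $F$ as in \eqref{eq:F}, equation \eqref{eq:QMA} has exactly one continuous solution.
\end{thm}

The proof in \cite{GTV}, the only earlier one that we know, builds a global pluripotential theory for unbounded functions. A solution of finite energy is found by maximising a Ding functional. Three further arguments then give boundedness (capacities and De Giorgi's lemma), continuity (Ko\l odziej's method) and uniqueness (iterated integration by parts).

Here the Monge--Amp\`ere measure is only taken of continuous functions, and no energy or capacity appears. Apart from linear algebra, local potentials and elementary properties of plurisubharmonic functions, we import three results of Alesker on the Euclidean ball, recalled in Theorem \ref{thm:Alesker}. One of them solves the local Dirichlet problem, a weak form of which is also an input of \cite{GTV}. No result of \cite{GTV} is used.

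\smallskip
The argument runs as follows.\\
In Section \ref{sec:stab} we bound $\sup(v-u)$ in terms of $\|(v-u)_+\|_{L^1}$, where $v$ is $\Omega$-quaternionic plurisubharmonic and $u$ is a viscosity supersolution. The point is that $u$ need only be \emph{lower semicontinuous}. In Section \ref{sec:ex} we take for $u$ the supremum of all \emph{smooth} strict subsolutions of the equation with right-hand side ${\rm e}^{F+\lambda\phi}\Omega^n$, $\lambda>0$. This is a lower semicontinuous supersolution, and it agrees almost everywhere with its upper semicontinuous regularisation $u^*$. The estimate therefore gives $u=u^*$, so $u$ is continuous. The same estimate provides a uniform bound and uniform convergence as $\lambda\to0$, after normalising and passing to a subsequence. In Section \ref{sec:un} uniqueness is deduced from existence for a second datum. Section \ref{sec:op} fixes the notation, and the Appendix derives three standard facts from classical potential theory.

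\smallskip
The ingredients have well-known antecedents. Perron's method for viscosity solutions is due to Ishii (see \cite{CIL}), and it was combined with the limit $\lambda\to0$ on K\"ahler manifolds in \cite{EGZ}. Stability estimates go back to Ko\l odziej \cite{Kol}. Closest to our scheme is the work of Cheng and Xu \cite{CX}, who use such an estimate to construct viscosity solutions on Hermitian manifolds; they start from global smooth solutions, which are not available here. Working in a ball about an extremum point and comparing with the real Monge--Amp\`ere operator is B\l ocki's approach to the uniform estimate \cite{Blo}, which builds on an idea of Cheng and Yau and was brought to HKT geometry in \cite{AS}; for auxiliary equations as barriers see also \cite{GP}. Viscosity and pluripotential solutions in $\H^n$ were compared in \cite{WW16}, and the passage from the former to the latter through smooth Dirichlet problems appears in the complex case in \cite{GO}. Proving uniqueness by perturbing the datum is an idea of Ko\l odziej and Nguyen \cite{KN}, see also \cite{LPT,CX}.

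\section{The quaternionic Monge--Amp\`ere operator}\label{sec:op}

Throughout, $(M,I,J,K,\Omega)$ is as in Theorem \ref{thm:main}. Locally $\Omega=\ddJ p$ for a smooth \emph{potential} $p$ \cite{BS,AV06}. By a \emph{coordinate ball} we mean the ball $B=\{|x|<1\}$ of a quaternionic chart, where both the chart and a potential are defined near $\bar B$. We set $\Omega_0:=\ddJ|x|^2$. Applying translations and one fixed dilation to a finite atlas, we find $\kappa\in(0,1]$ such that every point of $M$ is the centre of a coordinate ball on which
\begin{equation}\label{eq:kappa}
\kappa\,\Omega_0\leq\Omega\leq\kappa^{-1}\Omega_0\,,\qquad dV\geq\kappa\,dx\,.
\end{equation}

Inequalities between q-real $(2,0)$-forms $\alpha$ refer to the associated $I,J,K$-invariant symmetric forms $g_\alpha:=\mathrm{Re}\,\alpha(\cdot,J\cdot)$. We recall two facts from \cite{AV06}. First, $(\alpha^n/\beta^n)^4=\det g_\alpha/\det g_\beta$ for $\alpha\geq0$ and $\beta>0$. By Minkowski's determinant inequality,
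\begin{equation}\label{eq:Mink}
\alpha\mapsto(\alpha^n/\Omega^n)^{1/n}\quad\text{is concave, superadditive and non-decreasing on }\{\alpha\geq0\}\,.
\end{equation}
Second, in a quaternionic chart $g_{\ddJ\chi}$ is a fixed positive multiple of the average of the four matrices $L^T(D^2\chi)L$, $L\in\{\mathrm{Id},I,J,K\}$, where $D^2\chi$ is the real Hessian. Hence $\ddJ\chi\leq0$ at a local maximum of $\chi$, and $\ddJ(\theta\circ\chi)\geq\theta'(\chi)\,\ddJ\chi$ if $\theta$ is smooth and convex. The four matrices have the same determinant, so Minkowski's inequality also gives
\begin{equation}\label{eq:real}
\det D^2\chi\leq 2^{4n}\left(\frac{(\ddJ\chi)^n}{\Omega_0^n}\right)^{4}\qquad\text{wherever }D^2\chi\geq0\,.
\end{equation}

An upper semicontinuous function $u\not\equiv-\infty$ on a domain of $\H^n$ is \emph{quaternionic plurisubharmonic} (psh) if it is subharmonic or $-\infty$ on each affine right quaternionic line. For smooth $u$ this means $\ddJ u\geq0$. A function $v$ on $M$ is \emph{$\Omega$-quaternionic plurisubharmonic} ($\Omega$-psh) if $p+v$ is psh for all local potentials $p$.

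For a continuous psh function $u$, Alesker \cite{A03a} defined the measure $(\ddJ u)^n$. It is the weak limit of the corresponding expressions for the mollifications of $u$, and so it coincides with the Bedford--Taylor type product of \cite{WW17} adopted in \cite{GTV}. If $\phi$ is continuous and $\Omega$-psh, the left-hand side of \eqref{eq:QMA} is the measure $\MA_\phi$ given locally by $(\ddJ(p+\phi))^n$.

\begin{thm}[Alesker]\label{thm:Alesker}
Let $B\subset\H^n$ be the unit ball.
\begin{enumerate}
\item If continuous psh functions $u_j$ converge uniformly on $B$ to $u$, then $u$ is psh and $(\ddJ u_j)^n\to(\ddJ u)^n$ weakly \cite[Sec.~2.1]{A03a}.
\item If $u,v\in C^0(\bar B)$ are psh and $(\ddJ u)^n\leq(\ddJ v)^n$ in $B$, then $\min_{\bar B}(u-v)=\min_{\partial B}(u-v)$ \cite[Thm.~2.2.1]{A03a}.
\item For every positive $f\in C^\infty(\bar B)$ and every $h\in C^\infty(\partial B)$ there is a psh function $\rho\in C^\infty(\bar B)$ with $(\ddJ\rho)^n=f\,\Omega_0^n$ and $\rho|_{\partial B}=h$ \cite[Thm.~0.1.4]{A03b}.
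\end{enumerate}
\end{thm}

The next properties are inherited from subharmonic functions; see the Appendix.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Near a closed coordinate ball, every $\Omega$-psh function is a decreasing limit of smooth functions $v_k$ with $\Omega+\ddJ v_k\geq0$.
\item If the supremum $u$ of a family of $\Omega$-psh functions is bounded, then $u^*$ is $\Omega$-psh and $u^*=u$ almost everywhere.
\item Every sequence of $\Omega$-psh functions with maximum $0$ has a subsequence converging in $L^1(M)$.
\end{enumerate}
\end{lem}

For a smooth function $\chi$ on an open subset of $M$ we write $\Omega_\chi:=\Omega+\ddJ\chi$ and
\[
Q(\chi):=\log\frac{\Omega_\chi^n}{\Omega^n}\quad\text{where }\Omega_\chi>0\,,\qquad Q(\chi):=-\infty\quad\text{elsewhere}\,.
\]
Thus a finite lower bound on $Q(\chi)$ includes the condition $\Omega_\chi>0$. By \eqref{eq:Mink}, $Q(\chi)$ is a concave non-decreasing function of $\Omega_\chi$. In particular $Q(\chi)\leq Q(\psi)$ at any local maximum of $\chi-\psi$.

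\begin{defn}
Let $u,G\colon M\to\R$, with $u$ lower semicontinuous. We say that $Q(u)\leq G$ \emph{in the viscosity sense} if $Q(\chi)(y)\leq G(y)$ whenever $\chi$ is smooth near a point $y$ and $\chi-u$ has a local maximum at $y$.
\end{defn}

\begin{lem}\label{lem:bump}
Let $u\colon M\to\R$ be lower semicontinuous and $\lambda\geq0$. If the inequality $Q(u)\leq F+\lambda u$ fails in the viscosity sense, then there are a coordinate ball $B$ and a function $\chi$, smooth near $\bar B$, such that
\[
Q(\chi)>F+\lambda\chi\ \text{ on }\bar B\,,\qquad \chi<u\ \text{ on }\partial B\,,\qquad \chi(0)>u(0)\,.
\]
\end{lem}
\begin{proof}
In a suitably centred chart there is a smooth $\chi_0$ such that $\chi_0-u$ has a local maximum at $0$ and $Q(\chi_0)>F+\lambda u$ at $0$. Adding a constant, we may assume $\chi_0(0)=u(0)$. For small $r>0$ we have $\chi_0\leq u$ and $Q(\chi_0)>F+\lambda\chi_0$ on $\{|x|\leq r\}$. Take $\chi:=\chi_0+\epsilon(r^2/2-|x|^2)$ with $\epsilon>0$ small, and dilate the chart so that $r=1$.
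\end{proof}

\section{Stability of supersolutions}\label{sec:stab}

This section contains the estimate on which the whole proof rests.

\begin{thm}\label{thm:stab}
For every $a\in\R$ there is a constant $C>0$ with the following property. Let $u$ be a bounded lower semicontinuous function on $M$ with $Q(u)\leq a$ in the viscosity sense, and let $v$ be a bounded $\Omega$-psh function. Then, for all $\delta\in(0,1]$,
\begin{equation}\label{eq:stab}
\sup_M(v-u)\leq\delta\,(1+\osc v)+C\delta^{-4n}\int_M(v-u)_+\,dV\,.
\end{equation}
\end{thm}

We will use the following barrier. An $L^4$ bound of this kind was first obtained by Wan (see the introduction of \cite{Sro}); the proof is Alexandrov's classical argument.

\begin{lem}\label{lem:barrier}
For every positive $f\in C^\infty(\bar B)$ there is $\rho\in C^\infty(\bar B)$ such that
\[
\ddJ\rho>0\,,\qquad(\ddJ\rho)^n=f\,\Omega_0^n\,,\qquad -C_n\Big(\int_Bf^4\,dx\Big)^{1/(4n)}\leq\rho\leq0\,,
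\]
where $C_n$ depends only on $n$.
\end{lem}
\begin{proof}
Let $\rho$ be given by Theorem \ref{thm:Alesker}(3) with $h=0$. Then $\ddJ\rho>0$ because $f>0$, and $\rho\leq0$ because $\rho$ is subharmonic. Put $\mu:=-\min\rho$. If $\xi\in\R^{4n}$ and $|\xi|<\mu/2$, the function $\rho-\xi\cdot x$ attains its minimum inside $B$, at a point where $\nabla\rho=\xi$ and $D^2\rho\geq0$. The area formula and \eqref{eq:real} give
\[
|B|\,(\mu/2)^{4n}\leq\int_{\{D^2\rho\geq0\}}\det D^2\rho\,dx\leq2^{4n}\int_Bf^4\,dx\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:stab}$]
The function $w:=(1-\delta)v-u$ is upper semicontinuous. Let $m$ be its maximum, and let $B$ be a coordinate ball satisfying \eqref{eq:kappa} and centred at a maximum point. Set
\[
E:=\{x\in\bar B\mid w(x)\geq m-\delta\}\,,\qquad A:=\kappa^{-n}{\rm e}^a\,.
\]
We claim that the Lebesgue measure of $E$ satisfies
\begin{equation}\label{eq:thick}
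C_n\,(A^4|E|)^{1/(4n)}\geq\kappa\delta\,.
\end{equation}

Suppose not. As $E$ is compact, there is a positive $f\in C^\infty(\bar B)$ with $f>A$ on $E$ and with $\int_Bf^4\,dx$ as close to $A^4|E|$ as we wish. We can thus arrange that the function $\rho$ of Lemma \ref{lem:barrier} satisfies $-\kappa\delta<\rho\leq0$. Consider
\[
W:=w+\rho-\kappa\delta|x|^2\,,\qquad Y:=\partial B\cup\{x\in\bar B\mid f(x)\leq A\}\,.
\]
A point of $Y$ lies on $\partial B$ or outside $E$, so $W\leq m-\kappa\delta<W(0)$ on $Y$. Take $v_k\searrow v$ as in Lemma \ref{lem:basic}(1) and put
\[
\chi_k:=(1-\delta)v_k+\rho-\kappa\delta|x|^2\,.
\]
The upper semicontinuous functions $\chi_k-u$ decrease to $W$, and $Y$ is compact. Hence for large $k$ we have $\chi_k-u<W(0)\leq(\chi_k-u)(0)$ on $Y$. The maximum of $\chi_k-u$ over $\bar B$ is then attained at a point $y\in B$ with $f(y)>A$. By \eqref{eq:kappa},
\[
\Omega_{\chi_k}=(1-\delta)\Omega_{v_k}+\delta(\Omega-\kappa\Omega_0)+\ddJ\rho\geq\ddJ\rho>0\,,
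\]
and so $\Omega_{\chi_k}^n\geq f\,\Omega_0^n>A\kappa^n\Omega^n={\rm e}^a\Omega^n$ at $y$. This contradicts $Q(u)\leq a$ and proves \eqref{eq:thick}.

From \eqref{eq:thick} and \eqref{eq:kappa} we get $\int_EdV\geq\delta^{4n}/C$, where $C$ depends only on $n,\kappa,a$. Moreover $m\geq\sup_M(v-u)-\delta\sup_Mv$, so on $E$
\[
v-u=w+\delta v\geq m-\delta+\delta\inf_Mv\geq\sup_M(v-u)-\delta\,(1+\osc v)\,.
\]
Integrating over $E$ gives \eqref{eq:stab}.
\end{proof}

\section{Existence of continuous solutions}\label{sec:ex}

We now construct a solution, together with smooth approximants that will be needed for uniqueness.

\begin{thm}\label{thm:ex}
For every $F$ as in \eqref{eq:F} there is a continuous $\Omega$-psh function $\phi$ with $\MA_\phi={\rm e}^F\Omega^n$. It is the uniform limit of functions $\psi_j\in C^\infty(M)$ such that $Q(\psi_j)\geq F-\epsilon_j$ for some constants $\epsilon_j\to0$.
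\end{thm}

For $\lambda>0$ define
\[
\mathcal S_\lambda:=\{\psi\in C^\infty(M)\mid Q(\psi)>F+\lambda\psi\text{ on }M\}\,,\qquad u_\lambda:=\sup_{\psi\in\mathcal S_\lambda}\psi\,,
\]
and let $b:=\max_M|F|$. Every constant smaller than $-b/\lambda$ belongs to $\mathcal S_\lambda$. At a maximum point of any $\psi\in\mathcal S_\lambda$ we have $F+\lambda\psi<Q(\psi)\leq0$. Therefore
\begin{equation}\label{eq:b}
|\lambda u_\lambda|\leq b\,.
\end{equation}
Being a supremum of continuous functions, $u_\lambda$ is lower semicontinuous. The usual regularised maximum lets us glue subsolutions without leaving $\mathcal S_\lambda$.

\begin{lem}\label{lem:glue}
Let $\psi\in\mathcal S_\lambda$, and let $D$ be either $M$ or a closed coordinate ball. Let $\chi$ be smooth near $D$, with $Q(\chi)>F+\lambda\chi$ on $D$ and $\chi<\psi$ on $\partial D$. Then there is $\tilde\psi\in\mathcal S_\lambda$ with $\tilde\psi\geq\max(\psi,\chi)$ on $D$.
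\end{lem}
\begin{proof}
Choose $\eta>0$ so small that $\chi-\psi<-\eta$ on $\partial D$, and that both $Q(\psi)-F-\lambda\psi$ and $Q(\chi)-F-\lambda\chi$ exceed $\lambda\eta$ on $D$. Let $\theta$ be a smooth convex function with $\theta(t)=\max(t,0)$ for $|t|\geq\eta$. By convexity,
\[
0\leq\theta'\leq1\,,\qquad\theta(t)\geq\max(t,0)\,,\qquad\theta(t)-t\theta'(t)\leq\theta(0)\leq\eta\,.
\]
Set $\tilde\psi:=\psi+\theta(\chi-\psi)$ on $D$ and $\tilde\psi:=\psi$ elsewhere. This function is smooth, and $\tilde\psi\geq\max(\psi,\chi)$ on $D$. With $s:=\theta'(\chi-\psi)$ we have $\Omega_{\tilde\psi}\geq(1-s)\Omega_\psi+s\,\Omega_\chi$ on $D$, whence
\[
Q(\tilde\psi)\geq(1-s)Q(\psi)+s\,Q(\chi)>F+\lambda\big(\psi+s(\chi-\psi)+\eta\big)\geq F+\lambda\tilde\psi\,.\qedhere
\]
\end{proof}

By the case $D=M$, finitely many elements of $\mathcal S_\lambda$ always lie below a single one. Covering a compact set $Y\subseteq M$ by finitely many sets $\{\psi>h\}$, $\psi\in\mathcal S_\lambda$, we deduce:
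\begin{equation}\label{eq:Dini}
\text{if $h\in C^0(Y)$ and $h<u_\lambda$ on $Y$, then $h<\psi$ on $Y$ for some $\psi\in\mathcal S_\lambda$.}
\end{equation}

\begin{prop}\label{prop:Perron}
The function $u_\lambda$ is continuous and $\Omega$-psh, and $Q(u_\lambda)\leq F+\lambda u_\lambda$ in the viscosity sense.
\end{prop}
\begin{proof}
If the inequality fails, take $B$ and $\chi$ from Lemma \ref{lem:bump}. By \eqref{eq:Dini} some $\psi\in\mathcal S_\lambda$ exceeds $\chi$ on $\partial B$. Lemma \ref{lem:glue} then yields $\tilde\psi\in\mathcal S_\lambda$ with $\tilde\psi(0)\geq\chi(0)>u_\lambda(0)$, which is absurd.

By \eqref{eq:b} it follows that $Q(u_\lambda)\leq2b$ in the viscosity sense. By Lemma \ref{lem:basic}(2) we may apply \eqref{eq:stab} to $u=u_\lambda$ and $v=u_\lambda^*$, and the integral vanishes. Letting $\delta\to0$ gives $u_\lambda=u_\lambda^*$. So $u_\lambda$ is $\Omega$-psh, and it is both upper and lower semicontinuous.
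\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:ex}$]
\emph{Step 1: the limit $\lambda\to0$.} Put $m_\lambda:=\max_Mu_\lambda$. By Lemma \ref{lem:basic}(3) and \eqref{eq:b} there are $\lambda_j\to0$ such that $\phi_j:=u_{\lambda_j}-m_{\lambda_j}$ converges in $L^1(M)$ and $\lambda_jm_{\lambda_j}$ converges to some $c\in\R$. Theorem \ref{thm:stab} applies to each $u=\phi_j$ with $a=2b$. Taking $v=0$ and $\delta=1$ we get $\|\phi_j\|_\infty\leq R$ for some $R$ independent of $j$. Taking $v=\phi_k$, and then exchanging $j$ and $k$, we get
\[
\|\phi_j-\phi_k\|_\infty\leq\delta(1+R)+C\delta^{-4n}\|\phi_j-\phi_k\|_{L^1}\qquad\text{for all }\delta\in(0,1]\,.
\]
Hence $\phi_j$ converges uniformly to a continuous $\Omega$-psh function $\phi$, and $\lambda_ju_{\lambda_j}\to c$ uniformly. By \eqref{eq:Dini} there are $\psi_j$ with $\psi_j+m_{\lambda_j}\in\mathcal S_{\lambda_j}$ and $\phi_j-1/j<\psi_j\leq\phi_j$. Thus $\psi_j\to\phi$ uniformly and, for some $\epsilon_j\to0$,
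\begin{equation}\label{eq:two}
Q(\psi_j)\geq F+c-\epsilon_j\,,\qquad Q(\phi_j)\leq F+c+\epsilon_j\,,
\end{equation}
the second inequality holding in the viscosity sense.

\smallskip
\emph{Step 2: $\MA_\phi={\rm e}^{F+c}\Omega^n$.} Let $B$ be a coordinate ball satisfying \eqref{eq:kappa}, with potential $p$. Solving the Dirichlet problem of Theorem \ref{thm:Alesker}(3) for $p+h_j$, we find $h_j\in C^\infty(\bar B)$ with
\[
Q(h_j)=F+c\ \text{ in }B\,,\qquad h_j=\psi_j\ \text{ on }\partial B\,.
\]
Fix $\tau>0$. By \eqref{eq:Mink} and \eqref{eq:kappa}, we have ${\rm e}^{Q(\chi+\tau|x|^2)/n}\geq{\rm e}^{Q(\chi)/n}+\kappa\tau$ whenever $\Omega_\chi>0$. So for large $j$
\[
Q(h_j+\tau|x|^2)>F+c+\epsilon_j\,,\qquad Q(\psi_j+\tau|x|^2)>F+c=Q(h_j)\qquad\text{in }B\,.
\]
In view of \eqref{eq:two}, neither $h_j+\tau|x|^2-\phi_j$ nor $\psi_j+\tau|x|^2-h_j$ has a local maximum in $B$. Both are at most $\tau$ on $\partial B$, and therefore
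\[
\psi_j-\tau\leq h_j\leq\phi_j+\tau\qquad\text{on }\bar B\,.
\]
As $\tau$ is arbitrary, $h_j\to\phi$ uniformly on $\bar B$. Theorem \ref{thm:Alesker}(1) gives $\MA_\phi={\rm e}^{F+c}\Omega^n$ on $B$, and such balls cover $M$.

\smallskip
\emph{Step 3: $c=0$.} Since $\partial\Omega=0$, the smooth form $\Omega_{\psi_j}^n-\Omega^n$ is $\partial$-exact. Since $d\bar\Theta=0$, Stokes' theorem gives $\int_M\Omega^n_{\psi_j}\wedge\bar\Theta=1$. By Theorem \ref{thm:Alesker}(1) the measure $\MA_\phi$ also has mass $1$. Step 2 and \eqref{eq:F} now force $c=0$.
\end{proof}

\section{Uniqueness of solutions}\label{sec:un}

Adding a constant to the function $\phi$ of Theorem \ref{thm:ex} produces a solution of \eqref{eq:QMA}. The next statement therefore completes the proof of Theorem \ref{thm:main}.

\begin{thm}
Let $F$ and $\phi$ be as in Theorem $\ref{thm:ex}$. If $u$ is a continuous $\Omega$-psh function with $\MA_u={\rm e}^F\Omega^n$, then $\phi-u$ is constant.
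\end{thm}
\begin{proof}
First, $Q(u)\leq F$ in the viscosity sense. Otherwise Lemma \ref{lem:bump} with $\lambda=0$ gives $B$ and $\chi$ such that $\Omega_\chi>0$ and $\Omega_\chi^n\geq\MA_u$ in $B$, while $u-\chi$ is positive on $\partial B$ and negative at $0$. This contradicts Theorem \ref{thm:Alesker}(2), applied to $p+u$ and $p+\chi$.

Suppose that $\phi-u$ is not constant. Then there is a smooth function $\beta\geq0$, not identically zero, such that
\begin{equation}\label{eq:gap}
\max_{\supp\beta}(\phi-u)<\max_M(\phi-u)\,.
\end{equation}
Since $\int_M{\rm e}^{F-\beta}dV<1$, the function $F-\beta+2\gamma$ satisfies \eqref{eq:F} for some constant $\gamma>0$. Theorem \ref{thm:ex}, applied to this datum, provides $\sigma\in C^\infty(M)$ with
\[
Q(\sigma)\geq F-\beta+\gamma\,.
\]
Let $\psi_j\to\phi$ be the smooth approximants of Theorem \ref{thm:ex}, and set $\chi_j:=(1-t)\psi_j+t\sigma$. If $t\in(0,1)$ is fixed small enough, then for all large $j$ inequality \eqref{eq:gap} holds with $\chi_j$ in place of $\phi$. So $\chi_j-u$ attains its maximum at a point where $\beta=0$. At that point the viscosity inequality for $u$ and the concavity of $Q$ give
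\[
F\geq Q(\chi_j)\geq(1-t)(F-\epsilon_j)+t(F+\gamma)\,.
\]
Hence $t\gamma\leq(1-t)\epsilon_j$, which is false for large $j$.
\end{proof}

\appendix
\section{Technical results}

We deduce Lemma \ref{lem:basic} from the following facts. A function on a domain of $\H^n$ is psh if and only if it is subharmonic after every change of variables in $\mathrm{GL}(n,\H)$ (see \cite[Sec.~2.1]{A03a} and \cite[Lem.~3.1.8]{A03b}). For subharmonic functions on a domain of $\R^{4n}$ it is classical (see \cite[Ch.~3]{AG} and \cite[Thm.~3.2.12]{Hor}) that:
\begin{itemize}
\item[(a)] the radial mollifications of a subharmonic function decrease to it;
\item[(b)] the supremum of a family which is locally uniformly bounded above agrees almost everywhere with its upper semicontinuous regularisation, and the latter is subharmonic;
\item[(c)] a sequence which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.
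\end{itemize}

\begin{proof}[Proof of Lemma $\ref{lem:basic}$]
(1) If $v$ is $\Omega$-psh, the mollifications of $p+v$ are psh, being averages of its translates. Subtract $p$ and use (a).

(2) Add a local potential to the family and apply (b) in each system of quaternionic linear coordinates.

(3) Cover $M$ by finitely many coordinate balls. By (c), after passing to a subsequence, on each ball the sequence either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}$. The same alternative holds on two balls that meet, hence on all of them, as $M$ is connected. The first alternative is impossible because the maxima equal $0$ and $M$ is compact.
\end{proof}

\end{document}
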